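\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dF}{\mathrm{d}_{\mathcal F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bJ}{\overline{\mathcal{J}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
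\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Smooth and formal Poisson (co)homology of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic function on $\C^2$ with an isolated critical point and a smooth volume form determine a real Poisson structure. We compute its formal and its smooth Poisson (co)homology near the critical point, for every such function and every volume form. This extends a theorem of Toussaint and Zeiser, which gives the formal groups for $z^2+w^2$ with the standard volume form, and it yields the smooth Poisson cohomology of the Lefschetz singularity on $\R^4$. As an application we obtain smooth normal forms for the volume form.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\pi)$ be a Poisson manifold. Since $[\pi,\pi]=0$, the operator $\dif_\pi=[\pi,\cdot]$ makes the multivector fields into a complex. Its cohomology $H^\bullet(M,\pi)$ is the \emph{Poisson cohomology} (see \cite{LPV13}). In degrees $0$, $1$ and $2$ it describes the Casimir functions, the Poisson vector fields modulo Hamiltonian ones, and the first order deformations of $\pi$ modulo trivial ones.

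At a zero of $\pi$, Taylor expansion maps $H^\bullet(M,\pi)$ to the \emph{formal} Poisson cohomology $H_F^\bullet(M,\pi)$, which is defined with power series coefficients. The formal groups can be studied algebraically, as in \cite{Mon02,Pic06,Pel09}. To pass to the smooth groups one must also control the multivector fields with vanishing Taylor series. This is an analytic problem; see \cite{Gin96,MZ22}.

We solve both problems for the following Poisson structures, which are instances of the construction in \cite{GSV15}. Let $f=f_1+if_2$ be holomorphic near $0\in\C^2$, with $f(0)=0$ and an isolated critical point at $0$. Let
\[ f:U=B\cap f^{-1}(D)\to D \]
be a \emph{Milnor tube}: $B$ is a small open ball around $0$ and $D\subset\C$ is a much smaller open disc around $0$. If $f$ is a weighted homogeneous polynomial with positive weights, we also allow $U=\C^2$ and $D=\C$.

\begin{definition}\label{def:pi}
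For a smooth real volume form $\mu$ on $U$, let $\pi$ be the Poisson structure with $\iota_\pi\mu=\dif f_1\wedge\dif f_2$.
\end{definition}

The \emph{Poisson homology} $H_\bullet$ is the homology of $\delta_\pi=\iota_\pi\dif-\dif\iota_\pi$ on differential forms. As $\iota_\pi\mu$ is closed, the map $\star:V\mapsto\iota_V\mu$ intertwines $\dif_\pi$ and $\delta_\pi$ up to sign \cite[Proposition 4.18]{LPV13}. So, both formally and smoothly,
\begin{equation}\label{eq:duality}
H^\bullet\cong H_{4-\bullet}.
\end{equation}

The closest earlier result is due to Toussaint and Zeiser \cite[Theorem 1.2]{TZ24}. They determine the formal groups for the Lefschetz singularity $f=z^2+w^2$ with the standard volume form, correcting \cite{BV20}, and they explain why \cite{Pel09} does not apply. They present this as a first step towards the smooth groups, which they leave open in positive cohomological degree. We know of no later computation of the smooth groups, and of none for a degenerate $f$.

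We now fix the notation for the statement. Functions and forms are complex valued unless we say otherwise; the real (co)homology is the part fixed by conjugation. We treat two settings at once, with a ring of functions $\cA$ and a subring $\cC$, embedded by $t\mapsto f$:
\[
\begin{array}{lll}
\text{formal setting:}&\cA=\C[[z,w,\bar z,\bar w]],&\cC=\hC:=\C[[t,\bar t]],\\[2pt]
\text{smooth setting:}&\cA=C^\infty(U),&\cC=C^\infty(D).
\end{array}
\]
We write $\hat c\in\hC$ for the Taylor series of $c\in\cC$. In the smooth setting we use Borel's lemma to fix a linear section of $c\mapsto\hat c$, through which elements of $\hC$ are read as functions. Put
\[
\omega=\dif z\wedge\dif w,\qquad \varphi=\dif f\wedge\dif\bar f,\qquad X=f_w\partial_z-f_z\partial_w,\qquad h=\frac{\omega\wedge\bar\omega}{\mu}.
\]

Let $\hO=\C[[z,w]]$ and $J=(f_z,f_w)\hO$. Let $m=\dim\hO/J$ be the Milnor number and let $k$ be the least integer with $f^k\in J$. The \emph{Brieskorn lattices} $\hO/X\hO$ and $J/X\hO$ are free $\C[[t]]$-modules of rank $m$. In Section \ref{sec:brieskorn} we choose the following holomorphic data on $U$:
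\begin{itemize}
\item row vectors of functions $e=(e_1,\dots,e_m)$ and $u=(u_1,\dots,u_m)$ which give bases of these two lattices, such that $f^ke=uL$ with $L\in\Mat_m(\C[t])$ and $\det L\neq0$;
\item a row vector of $1$-forms $\eta$ with $\eta(X)=u$, and a vector field $E$ with $Ef=f^k$.
\end{itemize}
Define $\lambda\in\cA$ by
\[ \Lie_E\mu-kf^{k-1}\mu=\lambda\,\omega\wedge\bar\omega. \]
Write $*$ for the conjugate transpose. By Proposition \ref{prop:foliated} there are unique $\rho,\kappa\in\Mat_m(\hC)$ with
\[
1/h\equiv e\rho e^*,\qquad\lambda\equiv e\kappa e^*\qquad\bmod\ X\cA+\bar X\cA.
\]
Finally, put $\cJ=(f_z,f_w)\cA$ and fix linear complements
\[
\cA=\cM_0\oplus\cJ\bJ=\cM_1\oplus\cJ=\cN_0\oplus(\cJ\bJ+\cC)=\cN_1\oplus(\cJ+\cC).
\]
Up to isomorphism these complements are the same in both settings. For example, $\cM_1\cong(\hO/J)\otimes\C[[\bar z,\bar w]]$.

\begin{theorem}\label{thm:main}
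In both the formal and the smooth setting, the Poisson homology of $\pi$ is represented by the cycles below, where
\[ c,c'\in\cC,\qquad p,p'\in\cC^m,\qquad q,q'\in\hC^m,\qquad Q,Q'\in\Mat_m(\hC). \]
The representatives are unique, apart from the two ambiguities indicated.
\begin{itemize}
\item In degree $0$:
\[ a+h\,uQu^*,\qquad a\in\cM_0. \]
\item In degree $1$:
\[ \dif a+\eta p+\bar\eta q+(b+h\,uQe^*)\,\dif\bar f+(b'+h\,eQ'u^*)\,\dif f, \]
where $a\in\cN_0$, $b\in\cM_1$, $b'\in\overline{\cM}_1$, and $(Q,Q')$ is taken modulo $\hC\cdot(L\kappa^*,\kappa L^*)$.
\item In degree $2$:
\[ \beta_c+(ep)\,\omega+(\bar eq)\,\bar\omega+(\dif a+\eta p')\wedge\dif\bar f+(\dif a'+\bar\eta q')\wedge\dif f+h\,(eQe^*)\,\varphi, \]
where $\hat c\kappa=0$, $a\in\cN_1$, $a'\in\overline{\cN}_1$, and $Q$ is taken modulo $\hC\kappa+\hC\kappa^*$.
\item In degree $3$:
\[ \gamma_{c,c'}+(ep)\,\omega\wedge\dif\bar f+(\bar eq)\,\bar\omega\wedge\dif f,\qquad\text{where }\ \hat c\kappa+\hat c'\kappa^*=0. \]
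\item In degree $4$: $\ c\mu$.
\end{itemize}
Here $\beta_c$ is a cycle which differs from $c\,\iota_E\iota_{\bar E}\mu$ by a form killed by $\wedge\varphi$, and $\gamma_{c,c'}$ is a cycle which differs from $\iota_{cE+c'\bar E}\mu$ by a form killed by $\wedge\dif f$ and $\wedge\dif\bar f$. Such cycles exist exactly under the stated conditions on $c$ and $c'$, and we choose them $\C$-linearly in these parameters.
\end{theorem}

\begin{remark}
No homogeneity of $f$ or $\mu$ is assumed. The groups of \cite{TZ24} are those of the formal setting with $m=1$ and $\kappa=0$.
\end{remark}

We call a function or form \emph{flat} if its Taylor series at $0$ vanishes, and we mark spaces of flat functions by $\flat$. Comparing the two settings gives the following.

\begin{corollary}\label{cor:smooth}
Taylor expansion $H^\bullet(U,\pi)\to H^\bullet_F(U,\pi)$ is surjective. In degrees $0,1,2,3,4$ its kernel is an iterated extension of, respectively, $1$, $m+2$, $2m+1$, $m$, $0$ copies of the $\cC$-module $\cC_\flat$.

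For $f=z^2+w^2$ on $\R^4$ with the standard volume form there is an exact sequence, with real coefficients,
\[
0\to C^\infty_\flat(\R^2)\otimes\wedge^\bullet\langle\re E,\im E,\im X\rangle\to H^\bullet(\R^4,\pi)\to H^\bullet_F(\R^4,\pi)\to0,
\]
where $E=\frac12(z\partial_z+w\partial_w)$. Moreover, $c\re X$ is Hamiltonian for every $c\in C_\flat^\infty(\R^2)$.
\end{corollary}

The matrix $\rho$ is Hermitian and depends only on the Taylor series of $\mu$. It nevertheless classifies volume forms smoothly.

\begin{corollary}\label{cor:volume}
Two volume forms $\mu_0,\mu_1$ have the same matrix $\rho$ if and only if there is a smooth family of diffeomorphisms $\phi_s$ near $0$ with $\phi_0=\mathrm{id}$, $f\circ\phi_s=f$ and $\phi_1^*\mu_1=\mu_0$. In particular, near $0$ the structure $\pi$ is isomorphic to the one defined by $(e\tilde\rho e^*)\,\omega\wedge\bar\omega$, for any Hermitian $\tilde\rho\in\Mat_m(C^\infty(D))$ with Taylor series $\rho$.
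\end{corollary}

For the Lefschetz singularity this turns the formal normal form of \cite[Corollary 1.4]{TZ24} into a smooth one. The holomorphic counterpart is due to Vey \cite{Vey77} and Fran\c{c}oise \cite{Fra78}. The last corollary shows that the structure studied in \cite{TZ24} is the only one for which the conditions and ambiguities in Theorem \ref{thm:main} disappear.

\begin{corollary}\label{cor:kappa}
We have $\kappa=0$ if and only if there is a local diffeomorphism $\phi$ of $(\R^4,0)$ such that $f\circ\phi=z^2+w^2$ and $\phi^*\mu$ is a constant multiple of the standard volume form.
\end{corollary}

\subsection*{Strategy of the proof of Theorem \ref{thm:main}}
Away from $0$, the commuting fields $X$ and $\bar X$ span the complexified tangent spaces of the leaves. By wedging with $\dif f$ and $\dif\bar f$, a device also used throughout \cite{TZ24}, we reduce the Poisson complex to four three-term complexes built from $X$ and $\bar X$. Formally, each of them is the tensor product of a holomorphic and an antiholomorphic complex. The K\"unneth formula then gives its cohomology in terms of the Brieskorn lattices. In the smooth setting we view $\bar X$ as the Cauchy--Riemann operator of the fibres. We solve its equations by extending them off the graph of $f$, where they become ordinary $\bar\partial$-equations on $U$ with a parameter.

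\subsection*{Organization of the paper}
Section \ref{sec:interpretation} interprets the theorem and works out examples. Section \ref{sec:prelim} collects the classical results we use, and Section \ref{sec:division} proves the division properties of $\dif f$ and $\dif\bar f$. The four complexes are computed in Section \ref{sec:foliated} and related to $\delta_\pi$ in Section \ref{sec:differential}. Section \ref{sec:proof} proves the theorem, and the last three sections prove the corollaries.

\section{An interpretation of the results}\label{sec:interpretation}

\subsection{Casimir functions and Poisson vector fields}
By \eqref{eq:duality} we have $H^0=\cC$. In $H^1$, the coefficients $p$ and $q$ describe Poisson vector fields tangent to the fibres. The pair $(c,c')$ records the projection $ct^k\partial_t+c'\bar t^k\partial_{\bar t}$ of a Poisson vector field to $D$. Thus $\hat c\kappa+\hat c'\kappa^*$ is the obstruction to lifting this field on $D$ to a Poisson vector field. It is a formal obstruction even in the smooth setting.

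\subsection{Weighted homogeneous singularities}
Suppose that $Ef=f$ for $E=\nu_zz\partial_z+\nu_ww\partial_w$ with $\nu_z,\nu_w>0$. Then $k=1$. We may take for $e$ a monomial basis of $\hO/J$ with $e_1=1$, and $\eta=e\,\iota_E\omega$, $u=-fe$, $L=-1$ (see Section \ref{sec:brieskorn}). In the formal setting we may take
\[ \cM_1=\bigoplus_ie_i\,\C[[\bar z,\bar w]],\qquad\cM_0=\cM_1+\overline{\cM}_1. \]
Define $\nu_i$ by $\Lie_E(e_i\omega)=\nu_ie_i\omega$, so that $\nu_1=\nu_z+\nu_w$. Since $[E,X]=(1-\nu_1)X$ and $[E,\bar X]=0$, the operator $\Lie_E$ preserves $(X\cA+\bar X\cA)\,\omega\wedge\bar\omega$. Applying $\Lie_E-1$ to $(e\rho e^*)\,\omega\wedge\bar\omega$ therefore gives
\begin{equation}\label{eq:kappa}
\kappa_{ij}=(t\partial_t+\nu_i-1)\rho_{ij}.
\end{equation}
For the standard volume form, $\kappa_{11}=(\nu_1-1)/4$ and all other entries vanish. If $\nu_1\ne1$, the condition in degree $3$ reads $\hat c+\hat c'=0$. Hence $H^1_F$ is free of rank $2m+1$, with basis $\im E$, $e_i\bar X$, $\bar e_iX$.

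\subsection{The Lefschetz singularity}
Let $f=z^2+w^2$ with the standard volume form, so that $m=1$ and $\kappa=0$. Give the coordinates and their differentials weight $1$. After multiplication by $(1-s^2)^2$, the Hilbert--Poincar\'e series of $\cM_0,\cM_1,\cN_0,\cN_1$ are
\[ 1+4s+4s^2-s^4,\qquad(1+s)^2,\qquad4s+4s^2,\qquad2s+2s^2. \]
For the formal groups $H_0,H_1,H_2$, Theorem \ref{thm:main} then gives
\[ \frac{1+4s+4s^2}{(1-s^2)^2},\qquad\frac{4s+8s^2+4s^3+4s^4}{(1-s^2)^2},\qquad\frac{2s^2+4s^3+8s^4}{(1-s^2)^2}, \]
in agreement with \cite[Proposition 6.1]{TZ24}.

The smooth groups are not obtained from the formal ones by simply replacing power series with smooth functions. The module $H^1_F$ is free on $\re E,\im E,\im X,\re X$, whereas Corollary \ref{cor:smooth} gives, with real coefficients,
\[ H^1(\R^4,\pi)\cong C^\infty(\R^2)^3\oplus\R[[f_1,f_2]]. \]

\section{Preliminaries}\label{sec:prelim}

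The open set $U$ is Stein. The map $f:U\to D$ is surjective, its fibres are connected, and $0$ is its only critical point \cite{Mil68}. For $U=\C^2$ this follows by exhausting $\C^2$ with weighted rescalings of a Milnor tube. We write $\cO(U)$ and $\cO(D)$ for the Fr\'echet spaces of holomorphic functions.

\subsection{Completed tensor products}\label{sec:tensor}
A \emph{linearly compact} space is a product of discrete copies of $\C$. Examples are $\hO$, its ideals and $\C[[t]]$. Taking continuous duals is an anti-equivalence between these spaces and ordinary vector spaces, and it turns the completed tensor product $\hot$ into $\otimes$. Hence the K\"unneth formula holds for $\hot$, and so do the usual formulas for kernels and intersections in tensor products. We apply this to
\[ \C[[z,w,\bar z,\bar w]]=\C[[z,w]]\hot\C[[\bar z,\bar w]],\qquad\hC=\C[[t]]\hot\C[[\bar t]]. \]

\subsection{The Brieskorn lattice}\label{sec:brieskorn}
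For a form $\alpha$ of type $(1,0)$ we have $\alpha\wedge\dif f=\alpha(X)\,\omega$. Since $(f_z,f_w)$ is a regular sequence in $\hO$, a formal holomorphic $1$-form $\alpha$ satisfies
\begin{equation}\label{eq:koszul}
\alpha\wedge\dif f=0\quad\Longleftrightarrow\quad\alpha\in\hO\,\dif f.
\end{equation}
Multiplication by $\omega$ identifies the cokernel of $X$ with the usual Brieskorn lattice $\Omega^2/\dif f\wedge\dif\cO$. We use the following classical theorem; for the part about completions see also \cite[Lemma 4, Theorem 5]{Sch01}.

\begin{theorem}[\cite{Bri70,Seb70}]\label{thm:BS}
On a Milnor tube, the cokernel of $X:f_*\cO_U\to f_*\cO_U$ is a locally free $\cO_D$-module of rank $m$. The $t$-adic completion of its stalk at $0$ is naturally isomorphic to $\hO/X\hO$.
\end{theorem}

\begin{lemma}\label{lem:basis}
The kernel of $X$ on $\hO$ is $\C[[t]]$. There are a row vector $e\in\cO(U)^m$ and matrices $T,L\in\Mat_m(\C[t])$ with $TL=t^k$ such that, for $u=eT$,
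\begin{gather}
\cO(U)=X\cO(U)\oplus\bigoplus_i\cO(D)e_i,\label{eq:analytic}\\
\hO=X\hO\oplus\bigoplus_i\C[[t]]e_i,\qquad J=X\hO\oplus\bigoplus_i\C[[t]]u_i.\label{eq:formal}
\end{gather}
If $f$ is weighted homogeneous, we may take for $e$ a monomial basis of $\hO/J$, and $T=-t$.
\end{lemma}

\begin{proof}
Let $Xg_0=0$. By \eqref{eq:koszul} there are $g_n\in\hO$ with $\dif g_n=g_{n+1}\dif f$ for all $n$. After subtracting $\sum g_n(0)f^n/n!$ from $g_0$, all $g_n$ vanish at $0$. If now $g_0\ne0$, then all $g_n$ are nonzero and their orders decrease strictly, which is impossible. This proves the first claim.

On a Milnor tube, Theorem \ref{thm:BS} and the connectedness of the fibres give an exact sequence
\[ 0\to\cO_D\to f_*\cO_U\xrightarrow{X}f_*\cO_U\to\cO_D^m\to0. \]
All four sheaves are acyclic by Cartan's Theorem B. Taking global sections gives $e$ and \eqref{eq:analytic}, and completing at $0$ gives the first part of \eqref{eq:formal}.

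If $f$ is weighted homogeneous, then $t(\hO/X\hO)\subset J/X\hO$. Both have codimension $m$, so they are equal. By Nakayama's lemma a monomial basis of $\hO/J$ can serve as $e$ on a small tube. Rescaling shows that \eqref{eq:analytic} holds with the same $e$ on tubes $U_n\to D_n$ which exhaust $\C^2$, with $U_n\subset U_{n+1}$ and $\overline{D_n}\subset D_{n+1}$. An entire function is then of the form $Xv_n+ep$ on $U_n$, where $p$ is entire by uniqueness. We have $v_{n+1}-v_n\in\cO(D_n)$. Correcting the $v_n$ successively by polynomials in $f$, we arrange that $|v_{n+1}-v_n|\le2^{-n}$ on $U_{n-1}$. Then the $v_n$ converge, which proves \eqref{eq:analytic} for $U=\C^2$.

Finally, the module $\{p\in\C[t]^m:ep\in J\}$ contains $t^k\C[t]^m$, so it is free of rank $m$. Let the columns of $T$ be a basis, and put $L=t^kT^{-1}$. Truncating modulo $t^k$ shows that $\{p\in\C[[t]]^m:ep\in J\}=T\,\C[[t]]^m$. This is the second part of \eqref{eq:formal}.
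\end{proof}

By Theorem B, a function in $\cO(U)$ whose Taylor series lies in $J$ belongs to $(f_z,f_w)\cO(U)$. Applied to $u_i$ and $f^k$, this gives the forms $\eta_i$ and the field $E$.

\subsection{Smooth families}\label{sec:families}
If $F\to G$ is a continuous linear surjection of Fr\'echet spaces, then $C^\infty(D,F)\to C^\infty(D,G)$ is surjective. Indeed, $C^\infty(D,F)$ is the completed projective tensor product of $C^\infty(D)$ and $F$, and this product preserves surjections \cite[Theorems 44.1 and 50.1, Proposition 43.9]{Tre67}. The Dolbeault complex of the Stein set $U$ is exact in positive degrees. It follows that the equation $\bar\partial v=\alpha$, for $\bar\partial$-closed $\alpha$, can be solved smoothly in a parameter $t\in D$. Likewise, the decomposition \eqref{eq:analytic} can be carried out smoothly in such a parameter.

\section{Division properties}\label{sec:division}

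Let $\Omega^\bullet$ denote the forms with coefficients in $\cA$. We call a form \emph{vertical} if its wedge products with $\dif f$ and with $\dif\bar f$ both vanish. For $a,b\in\cA$ and $\alpha\in\Omega^1$ put
\[ \Gamma(a,b)=a\,\omega\wedge\dif\bar f-b\,\bar\omega\wedge\dif f,\qquad\alpha_\F=(\alpha(X),\alpha(\bar X)). \]
The map $\Gamma$ is injective, and
\begin{equation}\label{eq:gamma}
\alpha\wedge\varphi=\Gamma(\alpha_\F).
\end{equation}

\begin{lemma}\label{lem:division}
The following hold in both settings.
\begin{enumerate}
\item $\cA_\flat=f_z\cA_\flat+f_w\cA_\flat$, and hence $\cA_\flat\subset\cJ\bJ$.
\item The vertical forms of degrees $1$, $2$ and $3$ are $0$, $\cA\varphi$ and $\Gamma(\cA^2)$, respectively.
\item The kernel of $\wedge\varphi$ on $\Omega^1$ is $\cA\,\dif f\oplus\cA\,\dif\bar f$. Its kernel on $\Omega^2$ is
\[ \Omega^2_\varphi:=\cA\omega+\cA\bar\omega+\Omega^1\wedge\dif f+\Omega^1\wedge\dif\bar f. \]
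\item $\cC\cap\cJ=f^k\cC$ and $\cC\cap\cJ\bJ=|f|^{2k}\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the formal setting (1) is empty. Let $W$ be the space of formal holomorphic forms, so that $\Omega^\bullet=W\hot\overline W$. By \eqref{eq:koszul}, the kernel of $\wedge\dif f$ on $W$ is $Z=\hO\,\dif f\oplus\hO\omega$. So the vertical forms are $Z\hot\overline Z$, and the kernel of $\wedge\varphi$ is $Z\hot\overline W+W\hot\overline Z$. This gives (2) and (3). In the same way, $\C[[t]]\cap J=t^k\C[[t]]$ gives $\cC\cap\cJ=t^k\cC$. Then $\cC\cap\cJ\bJ\subset t^k\cC\cap\bar t^k\cC=|t|^{2k}\cC$, and the reverse inclusion is clear.

In the smooth setting put $N=|f_z|^2+|f_w|^2$. The Jacobian ideal contains a power of the maximal ideal, so near $0$ the function $N$ is bounded below by a power of the distance to $0$. Hence division by $N$ preserves $\cA_\flat$, which gives (1). The form $\tau=(\overline{f_w}\,\dif z-\overline{f_z}\,\dif w)/N$ satisfies $\tau(X)=1$, and $\dif f,\dif\bar f,\tau,\bar\tau$ is a coframe on $U\setminus\{0\}$. A form is flat if and only if its coefficients in this coframe are flat. So a flat vertical form is the product of $\varphi$ with a flat form, and a flat form killed by $\varphi$ is a sum of flat multiples of $\dif f$ and $\dif\bar f$. This proves (2) and (3) for flat forms. The formal case and Borel's lemma reduce the general case to the flat one. Statement (4) follows from the formal case, because flat functions on $D$ are divisible by $|t|^{2k}$.
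\end{proof}

\begin{remark}
By (3) and a comparison of types, the division group $\mathcal D^2=\Omega^2_\varphi/(\Omega^1\wedge\dif f+\Omega^1\wedge\dif\bar f)$ is $(\cA/\cJ)\,\omega\oplus(\cA/\bJ)\,\bar\omega$. So the pair $(b,b')$ in Theorem \ref{thm:main} ranges over a copy of $\mathcal D^2$. For the present class of structures, this is a relation of the kind asked for in \cite[Question 1.6]{TZ24}.
\end{remark}

\section{Foliated cohomology}\label{sec:foliated}

For $r,s\in\{0,1\}$, with the convention $\cJ^0=\cA$, consider the complex
\[
K_{rs}:\quad\cA\xrightarrow{\dF}\cJ^r\oplus\bJ^s\xrightarrow{\dF}\cJ^r\bJ^s,\qquad\dF g=(Xg,\bar Xg),\quad\dF(a,b)=\bar Xa-Xb.
\]
It is well defined because $X\cA\subset\cJ$ and $X$ commutes with antiholomorphic functions. Its differential is $\cC$-linear. Write $e_{(0)}=e$ and $e_{(1)}=u$.

\begin{proposition}\label{prop:foliated}
In both settings:
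\begin{enumerate}
\item $H^0(K_{rs})=\cC$;
\item $H^1(K_{rs})$ has unique representatives $(e_{(r)}p,\bar e_{(s)}q)$ with $p\in\cC^m$ and $q\in\hC^m$;
\item $H^2(K_{rs})$ has unique representatives $e_{(r)}Qe_{(s)}^*$ with $Q\in\Mat_m(\hC)$.
\end{enumerate}
The matrix $Q=[g]_{rs}$ which (3) attaches to $g\in\cJ^r\bJ^s$ depends only on the Taylor series of $g$, and $[cg]_{rs}=\hat c\,[g]_{rs}$ for $c\in\cC$.
\end{proposition}

\subsection{Proof in the formal setting}
Let $P_r$ be the two-term complex $X:\hO\to J^r$. By Lemma \ref{lem:basis}, $H^0(P_r)=\C[[t]]$, and $H^1(P_r)$ is free over $\C[[t]]$ on the entries of $e_{(r)}$. Up to the sign of the second differential, $K_{rs}=P_r\hot\overline{P_s}$. The K\"unneth formula gives all the assertions.\qed

\subsection{The Cauchy--Riemann operator of the fibres}
We now work in the smooth setting and write $x$ for points of $U$. The next lemma adapts the classical construction of almost analytic extensions to the graph of $f$.

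\begin{lemma}\label{lem:extension}
Let $\alpha_0,\alpha_1,\dots$ be smooth $(0,j)$-forms on $U$ with $\bar\partial\alpha_n=\dif\bar f\wedge\alpha_{n+1}$ for all $n$. Then there is a smooth family $A(\cdot,t)$, $t\in D$, of $\bar\partial$-closed $(0,j)$-forms on $U$ whose coefficients satisfy $A(x,f(x))=\alpha_0(x)$.
\end{lemma}

\begin{proof}
Put $y=t-f(x)$, so that $(x,y)$ are coordinates on $U\times\C$. Borel's lemma with parameters gives a smooth family $\tilde A$ of $(0,j)$-forms whose Taylor expansion along $y=0$ is $\sum_n\alpha_n(x)\bar y^n/n!$. Let $\bar\partial$ act in $x$ with $t$ fixed. Then $\bar\partial y=0$ and $\bar\partial\bar y=-\dif\bar f$, so the expansion of $\bar\partial\tilde A$ is
\[ \sum_n(\bar\partial\alpha_n-\dif\bar f\wedge\alpha_{n+1})\,\bar y^n/n!=0. \]
Hence $y^{-1}\bar\partial\tilde A$ is a smooth family of $(0,j+1)$-forms. It is $\bar\partial$-closed where $y\ne0$, and so everywhere. By Section \ref{sec:families} it equals $\bar\partial v$ for a smooth family $v$. Take $A=\tilde A-yv$.
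\end{proof}

\begin{lemma}\label{lem:CR}
\begin{enumerate}
\item For every $b\in\cA_\flat$ there is $g\in\cJ$ with $\bar Xg=b$.
\item If $a\in\cA$ and $\bar Xa=0$, then $a=Xg+ep$ for some $p\in\cC^m$ and some $g\in\cA$ with $\bar Xg=0$. The vector $p$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $X$ and $\bar X$ kill $f$ and $\bar f$. They therefore commute with the substitution $v(x,t)\mapsto v(x,f(x))$.

(1) Let $\tau$ be as in the proof of Lemma \ref{lem:division}. Every flat $(0,2)$-form is a flat multiple of $\dif\bar f\wedge\bar\tau$. So, starting from $\alpha_0=b\bar\tau$, we can choose flat forms $\alpha_n=b_n\bar\tau$ as in Lemma \ref{lem:extension}. The resulting family is $A=\bar\partial v$ for some $v\in C^\infty(U\times D)$. Then $g(x)=v(x,f(x))$ satisfies $\bar Xg=\alpha_0(\bar X)=b$. To obtain a solution in $\cJ$, write $b=f_zb'+f_wb''$ with $b',b''$ flat, solve $\bar Xg'=b'$ and $\bar Xg''=b''$, and take $f_zg'+f_wg''$.

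(2) Put $a_0=a$. If $\bar Xa_n=0$, then $\bar\partial a_n=a_{n+1}\dif\bar f$ for some $a_{n+1}$, by \eqref{eq:gamma} and Lemma \ref{lem:division}(3). Applying $\bar\partial$ shows that $\bar Xa_{n+1}=0$. Lemma \ref{lem:extension} now gives $A\in C^\infty(D,\cO(U))$ with $A(x,f(x))=a(x)$. By \eqref{eq:analytic} and Section \ref{sec:families},
\[ A(x,t)=Xv(x,t)+e(x)P(f(x),t) \]
with $v\in C^\infty(D,\cO(U))$ and $P\in C^\infty(D,\cO(D)^m)$. Take $g(x)=v(x,f(x))$ and $p(t)=P(t,t)$.

For uniqueness, suppose that $ep=Xg$ and $\bar Xg=0$, and fix $t_0\in D\setminus\{0\}$. The restriction of $g$ to the closed complex submanifold $f^{-1}(t_0)$ is holomorphic, so it extends to some $G\in\cO(U)$. The function $e\,p(t_0)-XG$ vanishes on this fibre, so it is divisible by $f-t_0$ in $\cO(U)$. By \eqref{eq:analytic}, the constant vector $p(t_0)$ is divisible by $t-t_0$ in $\cO(D)^m$. Hence $p(t_0)=0$, and $p=0$ by continuity.
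\end{proof}

\subsection{Proof in the smooth setting}
(1) A function killed by $X$ and $\bar X$ is locally constant on the regular part of each fibre. By continuity and connectedness it is constant on each fibre, so it has the form $c\circ f$. Every fibre contains a regular point, so $f$ has local sections near every point of $D$, and $c$ is smooth.

(2) Let $(a,b)$ be a cocycle. By the formal case and Borel's lemma, we may subtract a coboundary and a representative so that $a$ and $b$ become flat. By Lemma \ref{lem:CR}(1), $b=\bar Xg$. Then $\bar X(a-Xg)=0$, and Lemma \ref{lem:CR}(2) gives
\[ (a,b)=\dF(g+g')+(ep,0). \]
Taking Taylor series and using formal uniqueness for $K_{00}$, we find that $p$ is flat. Therefore $t^{-k}Lp$ is smooth and $ep=u\,(t^{-k}Lp)$. This proves existence for both values of $r$.

Suppose that $(e_{(r)}p,\bar e_{(s)}q)=\dF g$. The formal case gives $q=0$. Then $\bar Xg=0$ and $eT^rp=Xg$. By Lemma \ref{lem:CR}(2) we get $T^rp=0$, so $p=0$.

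(3) By Lemma \ref{lem:CR}(1), every flat function is a coboundary in $K_{rs}$. Together with Borel's lemma, this shows that Taylor expansion is an isomorphism on $H^2(K_{rs})$.\qed

\section{The Poisson differential}\label{sec:differential}

Since $\varphi=-2i\,\dif f_1\wedge\dif f_2$, it is convenient to use $\delta=-2i\,\delta_\pi$, which has the same cycles and boundaries as $\delta_\pi$. The functions $f$ and $\bar f$ are Casimirs, so $\iota_\pi$ commutes with $\wedge\dif f$ and $\wedge\dif\bar f$. It follows that $\delta$ is $\cC$-linear and that
\begin{equation}\label{eq:commute}
\delta(\beta\wedge\dif f)=\delta\beta\wedge\dif f,\qquad\delta(\beta\wedge\dif\bar f)=\delta\beta\wedge\dif\bar f.
\end{equation}
For a function $g$ and a vector field $V$, the definition of $\delta$ gives
\begin{align}
\delta(g\mu)&=-\dif g\wedge\varphi=-\Gamma(\dF g),\label{eq:d4}\\
\delta(\iota_V\mu)&=(\operatorname{div}_\mu V)\,\varphi-\dif(Vf)\wedge\dif\bar f+\dif(V\bar f)\wedge\dif f.\label{eq:d3}
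\end{align}
Note that $(Vf,V\bar f)$ ranges over all of $\cJ\oplus\bJ$.

\begin{proposition}\label{prop:delta}
\begin{enumerate}
\item For $\xi\in\cA^2$ we have $\dif\Gamma(\xi)=(\dF\xi)\,\omega\wedge\bar\omega$ and $\delta\Gamma(\xi)=h\,(\dF\xi)\,\varphi$.
\item The map $\alpha\mapsto\alpha_\F$ sends $\Omega^1$ onto $K^1_{11}$, with kernel $\cA\,\dif f\oplus\cA\,\dif\bar f$. We have $\delta\alpha=h\,\dF\alpha_\F$.
\item We have $\Omega^2\wedge\varphi=\cJ\bJ\mu$. If $\beta\wedge\varphi=g\mu$, then $(\delta\beta)_\F=-\dF g$.
\item For $\beta=g\omega+g'\bar\omega+\alpha\wedge\dif\bar f+\alpha'\wedge\dif f\in\Omega^2_\varphi$ put
\[ \xi_\beta=\alpha_\F+(0,g'),\qquad\xi'_\beta=\alpha'_\F+(g,0). \]
This defines a surjection $\Omega^2_\varphi\to K^1_{10}\oplus K^1_{01}$ with kernel $\cA\varphi$, and
\[ \delta\beta=h\,(\dF\xi_\beta)\,\dif\bar f+h\,(\dF\xi'_\beta)\,\dif f. \]
\item Put $\epsilon=\iota_E\iota_{\bar E}\mu$. Then $\epsilon\wedge\varphi=-|f|^{2k}\mu$, and
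\[ \delta(\iota_E\mu)=h\lambda\varphi,\qquad\delta(\iota_{\bar E}\mu)=h\bar\lambda\varphi,\qquad\delta\epsilon=-h\,(f^k\bar\lambda\,\dif\bar f+\bar f^k\lambda\,\dif f). \]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first formula follows from $\partial b\wedge\dif f=(Xb)\,\omega$ and its conjugate. Since $\Gamma(\xi)$ is vertical, it equals $\iota_V\mu$ with $Vf=V\bar f=0$. Now apply \eqref{eq:d3}.

(2) Surjectivity is clear, and the kernel is given by \eqref{eq:gamma} and Lemma \ref{lem:division}(3). By \eqref{eq:commute} we have $(\delta\alpha)\varphi=\delta\Gamma(\alpha_\F)$, so the formula follows from (1).

(3) The coefficients of $\varphi$ generate $\cJ\bJ$. By \eqref{eq:commute} and \eqref{eq:d4}, $\delta\beta\wedge\varphi=-\Gamma(\dF g)$.

(4) We have $\beta\wedge\dif f=-\Gamma(\xi_\beta)$ and $\beta\wedge\dif\bar f=\Gamma(\xi'_\beta)$. So the map is well defined, and its kernel consists of the vertical $2$-forms. It is onto by (2). By (1) and \eqref{eq:commute}, the two sides of the formula for $\delta\beta$ have the same products with $\dif f$ and with $\dif\bar f$. They agree because vertical $1$-forms vanish.

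(5) The formulas for $\delta(\iota_E\mu)$ and $\delta(\iota_{\bar E}\mu)$ are cases of \eqref{eq:d3}. We have $\epsilon\wedge\dif f=f^k\iota_{\bar E}\mu$ and $\epsilon\wedge\dif\bar f=-\bar f^k\iota_E\mu$. These identities give $\epsilon\wedge\varphi$, and they determine $\delta\epsilon$ as in (4).
\end{proof}

Multiplication by $f^k$ sends $\dF K^1_{00}$ into $\dF K^1_{10}$, and multiplication by $\bar f^k$ sends it into $\dF K^1_{01}$. So the definition of $\kappa$ and the relation $f^ke=uL$ give
\begin{equation}\label{eq:classes}
[\lambda]_{00}=\kappa,\qquad[\bar\lambda]_{00}=\kappa^*,\qquad[f^k\bar\lambda]_{10}=L\kappa^*,\qquad[\bar f^k\lambda]_{01}=\kappa L^*.
\end{equation}

We record two consequences of Lemma \ref{lem:division} and Proposition \ref{prop:delta}. First, $Vf$ and $V\bar f$ both lie in $\cC$ if and only if $\iota_V\mu=\iota_{cE+c'\bar E}\mu+\Gamma(\xi)$ with $c,c'\in\cC$ and $\xi\in\cA^2$. In this case
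\begin{equation}\label{eq:special3}
\delta(\iota_V\mu)=h\,(c\lambda+c'\bar\lambda+\dF\xi)\,\varphi.
\end{equation}
Second, a $2$-form $\beta$ satisfies $\beta\wedge\varphi\in\cC\mu$ if and only if $\beta=c\epsilon+\beta'$ with $c\in\cC$ and $\beta'\in\Omega^2_\varphi$. In this case
\begin{equation}\label{eq:special2}
\delta\beta=h\,(\dF\xi_{\beta'}-cf^k\bar\lambda)\,\dif\bar f+h\,(\dF\xi'_{\beta'}-c\bar f^k\lambda)\,\dif f.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

The argument is the same in both settings.

\subsection{Degree 0}
By Proposition \ref{prop:delta}(2), the boundaries are $h\,\dF K^1_{11}$. Since $h$ is invertible, every function is uniquely of the form $a+hg$ with $a\in\cM_0$ and $g\in\cJ\bJ$. Apply Proposition \ref{prop:foliated}(3) for $K_{11}$ to $g$.

\subsection{Degree 1}
By Proposition \ref{prop:delta}(2), $\alpha$ is a cycle if and only if $\alpha_\F$ is a cocycle of $K_{11}$. By Proposition \ref{prop:foliated}(2), the cycles are therefore the forms
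\[ \dif a+\eta p+\bar\eta q+g\,\dif\bar f+g'\dif f,\qquad a,g,g'\in\cA. \]
At the cost of changing $g$ and $g'$, we can change $a$ by any element of $\cC$. By Proposition \ref{prop:delta}(3), adding a boundary lets us also change it by any element of $\cJ\bJ$. So we may assume that $a\in\cN_0$. Write $g=b+hg_1$ and $g'=b'+hg_1'$ with $b\in\cM_1$, $b'\in\overline{\cM}_1$, $g_1\in\cJ$ and $g'_1\in\bJ$. By Proposition \ref{prop:delta}(4), we can change $g_1$ and $g_1'$ independently by coboundaries of $K_{10}$ and $K_{01}$. Proposition \ref{prop:foliated}(3) then brings the cycle to the stated form.

Suppose that such a representative equals $\delta\beta$, and write $\beta\wedge\varphi=g\mu$. By Proposition \ref{prop:delta}(3),
\[ \dF(a+g)+(up,\bar uq)=0. \]
Hence $p=q=0$ and $a+g\in\cC$. As $g\in\cJ\bJ$, this forces $a=0$ and $g\in\cC$. So $\delta\beta$ is given by \eqref{eq:special2}, whose two coefficients lie in $\cJ$ and $\bJ$. We conclude that $b=b'=0$ and, by \eqref{eq:classes}, that $(Q,Q')=-\hat c\,(L\kappa^*,\kappa L^*)$. Conversely, \eqref{eq:special2} shows that every representative of this kind is a boundary.

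\subsection{Degree 2}
If $\beta$ is a cycle, then so is $\beta\wedge\varphi$. By \eqref{eq:d4} and Proposition \ref{prop:foliated}(1) we get $\beta\wedge\varphi\in\cC\mu$, so $\beta=c\epsilon+\beta'$ with $\beta'\in\Omega^2_\varphi$. By \eqref{eq:special2} and \eqref{eq:classes}, a cycle with given $c$ exists if and only if $\hat cL\kappa^*=0$ and $\hat c\kappa L^*=0$. Since $\hC$ is a domain and $\det L\ne0$, this is equivalent to $\hat c\kappa=0$. Subtracting $\beta_c$, we may assume that $\beta\in\Omega^2_\varphi$.

By Proposition \ref{prop:delta}(4), such a form is a cycle if and only if $\xi_\beta$ and $\xi'_\beta$ are cocycles. By Proposition \ref{prop:foliated}(2), this means that
\[ \xi_\beta=\dF a+(up',\bar eq),\qquad\xi'_\beta=\dF a'+(ep,\bar uq'). \]
Equivalently,
\[ \beta=(ep)\,\omega+(\bar eq)\,\bar\omega+(\dif a+\eta p')\wedge\dif\bar f+(\dif a'+\bar\eta q')\wedge\dif f+hg\varphi \]
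with $a,a',g\in\cA$. Changes of $a$ and $a'$ by elements of $\cC$ can be absorbed in $g$. By \eqref{eq:d3}, the same holds modulo boundaries for changes of $(a,a')$ by elements of $\cJ\oplus\bJ$. So we may take $a\in\cN_1$ and $a'\in\overline{\cN}_1$. By Propositions \ref{prop:delta}(1) and \ref{prop:foliated}(3), we may then take $g=eQe^*$.

Suppose that a representative equals $\delta(\iota_V\mu)$. Wedging with $\varphi$ gives $c=0$. Comparing $\xi$ and $\xi'$ of the representative with those of \eqref{eq:d3} gives
\[ \dF(a+Vf)+(up',\bar eq)=0,\qquad\dF(a'-V\bar f)+(ep,\bar uq')=0. \]
Hence $p,p',q,q'$ vanish, and $a+Vf$ and $a'-V\bar f$ lie in $\cC$. It follows that $a=a'=0$ and $Vf,V\bar f\in\cC$. By \eqref{eq:special3} and \eqref{eq:classes}, the matrices $Q$ which arise from such $V$ are exactly the elements of $\hC\kappa+\hC\kappa^*$.

\subsection{Degree 3}
If $\iota_V\mu$ is a cycle, then so are its products with $\dif f$ and $\dif\bar f$, namely $-(Vf)\mu$ and $-(V\bar f)\mu$. Hence $Vf,V\bar f\in\cC$ and \eqref{eq:special3} applies. A cycle with given $(c,c')$ exists if and only if $c\lambda+c'\bar\lambda$ is a coboundary of $K_{00}$, that is, if and only if $\hat c\kappa+\hat c'\kappa^*=0$. Boundaries are vertical by \eqref{eq:d4}, so $(c,c')$ depends only on the homology class. After subtracting $\gamma_{c,c'}$, we are left with the cycles $\Gamma(\xi)$, where $\dF\xi=0$, modulo the boundaries $\Gamma(\dF g)$. This quotient is $H^1(K_{00})$, and Proposition \ref{prop:foliated}(2) gives the stated representatives.

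\subsection{Degree 4}
This follows from \eqref{eq:d4} and Proposition \ref{prop:foliated}(1).\qed

\section{Proof of Corollary \ref{cor:smooth}}

By Lemma \ref{lem:division}(1), the Taylor series of the smooth complements $\cM_j,\cN_j$ form complements in the formal setting, and Taylor expansion is injective on each of them. Let $H'_j\subset H_j$ be the submodule of classes with $c=c'=0$, so that $H'_j=H_j$ for $j=0,1$.

By Theorem \ref{thm:main}, Taylor expansion is surjective on $H'_j$. Its kernel there consists of the representatives with $p,p'$ flat and all other coefficients zero. For $j=0,\dots,4$ this gives $0,m,2m,m,0$ copies of $\cC_\flat$. The quotient $H_j/H_j'$ is the module of admissible $c$ or $(c,c')$. Admissibility depends only on Taylor series, so Taylor expansion is surjective on this quotient too, and its kernel consists of $0,0,1,2,1$ copies of $\cC_\flat$. The snake lemma and \eqref{eq:duality} give the first part of the corollary.

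Now let $f=z^2+w^2$ with the standard volume form. Then $\lambda=0$, and we can take $\beta_c=c\epsilon$, $\gamma_{c,c'}=\iota_{cE+c'\bar E}\mu$, $e=1$ and $\eta=\iota_E\omega$. The kernel is uniquely represented by the $\cC_\flat$-combinations of
\[ \mu;\qquad\iota_E\mu,\quad\iota_{\bar E}\mu,\quad\omega\wedge\dif\bar f;\qquad\epsilon,\quad\eta\wedge\dif\bar f,\quad\omega;\qquad\eta. \]
We have $\iota_X\omega=\dif f$ and $\omega(X,E)=f$. So, up to nonzero constants and factors $\bar f$, these forms are the images under $\star$ of
\[ 1;\qquad E,\quad\bar E,\quad\bar X;\qquad E\wedge\bar E,\quad E\wedge\bar X,\quad\bar E\wedge\bar X;\qquad E\wedge\bar E\wedge\bar X. \]
Multiplication by $\bar t$ is bijective on $\cC_\flat$. Hence the kernel is $\cC_\flat\otimes\wedge^\bullet\langle E,\bar E,\bar X\rangle$.

Put $\ell=\log|z+iw|^2-\log|z-iw|^2$. Where $f\ne0$ we have $X\ell=-4i$ and $\bar X\ell=4i$. Since $f=(z+iw)(z-iw)$, the function $\ell$ and each of its derivatives is locally bounded by a multiple of a negative power of $|f|$. So for $c\in\cC_\flat$ the function $c\ell$ extends smoothly by zero, and by \eqref{eq:d4}
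\[ \delta(c\ell\mu)=4ic\,\Gamma(1,-1)=4ic\,\iota_{X+\bar X}(\omega\wedge\bar\omega). \]
Thus $c\re X$ is Hamiltonian. Its wedge products with the Poisson vector fields $E$ and $\bar E$ are then coboundaries too. We may therefore replace $\bar X$ by $\im X$ in the description of the kernel. Passing to real parts finishes the proof.\qed

\section{Proof of Corollary \ref{cor:volume}}

We use Moser's method. Suppose that $\mu_0$ and $\mu_1$ have the same matrix $\rho$. By the smooth case of Proposition \ref{prop:foliated}(3) and by Proposition \ref{prop:delta}(1), $\mu_1-\mu_0=\dif\gamma$ for a smooth vertical $3$-form $\gamma$. Replacing $\gamma$ by its real part, we may assume that it is real. Vertical $3$-forms and their differentials vanish at $0$. So the forms $\mu_s=\mu_0+s\,\dif\gamma$, $s\in[0,1]$, are volume forms near $0$. Define $V_s$ by $\iota_{V_s}\mu_s=-\gamma$. Then $V_sf=0$ and $V_s(0)=0$. Hence the flow $\phi_s$ of $V_s$ exists near $0$ up to time $1$, preserves $f$, and satisfies $\phi_s^*\mu_s=\mu_0$.

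Conversely, let $\phi_s$ be as in the statement, with generator $V_s$. Then
\[ \mu_0-\mu_1=\dif\int_0^1\phi_s^*(\iota_{V_s}\mu_1)\,\dif s \]
near $0$, and the integral is vertical. Taking Taylor series and using Lemma \ref{lem:division}(2) and Proposition \ref{prop:delta}(1), we see that the two matrices agree.

The first paragraph applies equally to $\mu_0=\mu$ and the real form $\mu_1=(e\tilde\rho e^*)\,\omega\wedge\bar\omega$. A diffeomorphism which preserves $f$ and matches the volume forms is a Poisson isomorphism, so the last assertion follows.\qed

\section{Proof of Corollary \ref{cor:kappa}}

By \eqref{eq:d3} and the degree $3$ part of Theorem \ref{thm:main}, $\kappa=0$ if and only if there is a formal vector field $V$ with
\[ Vf=f^k,\qquad V\bar f=0,\qquad\Lie_V\mu=kf^{k-1}\mu. \]
This condition does not depend on the coordinates. If $\phi$ as in the statement exists, then the critical point of $f$ is nondegenerate, so $k=1$, and we can take for $V$ the push-forward of $\frac12(z\partial_z+w\partial_w)$.

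Conversely, assume that $\kappa=0$. The Brian\c{c}on--Skoda theorem \cite{BS74} gives $f^2\in J$, so $k$ is $1$ or $2$.

\smallskip
\noindent\underline{The case $k=1$.} By Saito's theorem \cite{Sai71}, $f\in J$ implies that in suitable holomorphic coordinates $f$ is weighted homogeneous of degree $1$, with weights $\nu_z,\nu_w\in(0,\frac12]$. By \eqref{eq:kappa},
\[ 0=\kappa_{11}(0)=(\nu_z+\nu_w-1)/h(0). \]
So both weights are $\frac12$, and $f=z^2+w^2$ after a linear change of coordinates. Now $m=1$, and \eqref{eq:kappa} reads $t\partial_t\rho=0$. As $\rho$ is real, it is constant. Corollary \ref{cor:volume} gives $\phi$.

\smallskip
\noindent\underline{The case $k=2$.} We derive a contradiction. Setting $\bar z=\bar w=0$ in a power series commutes with $X$ and $E$, and kills the image of $\bar X$. Apply this to the relation $\lambda\in X\cA+\bar X\cA$. For the formal holomorphic volume form $\sigma=(1/h)|_{\bar z=\bar w=0}\,\omega$ we obtain $\Lie_E\sigma-2f\sigma=\dif b\wedge\dif f$ with $b\in\hO$. So $\theta=\iota_E\sigma-b\,\dif f$ satisfies
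\[ \dif f\wedge\theta=f^2\sigma,\qquad\dif\theta=2f\sigma. \]

Factor $f=\psi_1\cdots\psi_l$ into irreducibles in $\hO$. They are pairwise coprime because the critical point is isolated. In the localization of $\hO$ at $(\psi_j)$, the element $f$ generates the maximal ideal and one of $f_z,f_w$ is a unit. Over this ring we can thus choose a $1$-form $\chi$ with $\dif f\wedge\chi=\sigma$, and write $\theta=g\,\dif f+f^2\chi$. The equation for $\dif\theta$ becomes $\dif g\wedge\dif f=-f^2\dif\chi$. Hence the pull-back of $g$ to the normalization of the branch $\psi_j=0$ has zero derivative, and equals a constant $g_j$. Writing $g=g_j+fg'$, we see that
\[ \theta_j:=\frac{\theta}{f}-g_j\frac{\dif f}{f}=g'\dif f+f\chi \]
has no pole along this branch and pulls back to zero on it.

It follows that $\theta'=\theta/f-\sum_ig_i\,\dif\psi_i/\psi_i$ has no pole along any branch, so its coefficients lie in $\hO$. We have
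\[ \theta_j=\theta'+\sum_{i\ne j}(g_i-g_j)\frac{\dif\psi_i}{\psi_i}. \]
Taking the residue on the normalization of the $j$-th branch gives
\[ \sum_{i\ne j}n_{ij}(g_i-g_j)=0\qquad\text{for all }j, \]
where $n_{ij}>0$ are the intersection multiplicities of the branches. Choosing $j$ with $\re g_j$ maximal, and then with $\im g_j$ maximal, we see that all $g_j$ are equal. Therefore $\theta=g_1\dif f+f\theta'$. Wedging with $\dif f$ gives $f\sigma=\dif f\wedge\theta'$. So $f\in J$, which contradicts $k=2$.\qed

\begin{thebibliography}{GSV15}

\bibitem[BV20]{BV20} P.~Batakidis and R.~Vera, \emph{Poisson cohomology of broken Lefschetz fibrations}, Differential Geom. Appl. 72 (2020); arXiv:1805.04435.

\bibitem[BS74]{BS74} J.~Brian\c{c}on and H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A 278 (1974), 949--951.

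\bibitem[Bri70]{Bri70} E.~Brieskorn, \emph{Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), 103--161.

\bibitem[Fra78]{Fra78} J.-P.~Fran\c{c}oise, \emph{Mod\`ele local simultan\'e d'une fonction et d'une forme de volume}, Ast\'erisque 59--60 (1978), 119--130.

\bibitem[GSV15]{GSV15} L.~Garc\'ia-Naranjo, P.~Su\'arez-Serrato and R.~Vera, \emph{Poisson structures on smooth 4-manifolds}, Lett. Math. Phys. 105 (2015), 1533--1550.

\bibitem[Gin96]{Gin96} V.~L.~Ginzburg, \emph{Momentum mappings and Poisson cohomology}, Internat. J. Math. 7 (1996), 329--358.

\bibitem[LPV13]{LPV13} C.~Laurent-Gengoux, A.~Pichereau and P.~Vanhaecke, \emph{Poisson structures}, Springer, 2013.

\bibitem[MZ22]{MZ22} I.~M\u{a}rcu\c{t} and F.~Zeiser, \emph{The Poisson linearization problem for $\mathfrak{sl}_2(\C)$. Part I: Poisson cohomology}, arXiv:2212.07512.

\bibitem[Mil68]{Mil68} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

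\bibitem[Mon02]{Mon02} P.~Monnier, \emph{Poisson cohomology in dimension two}, Israel J. Math. 129 (2002), 189--207.

\bibitem[Pel09]{Pel09} S.~R.~T.~Pelap, \emph{Poisson (co)homology of polynomial Poisson algebras in dimension four: Sklyanin's case}, J. Algebra 322 (2009), 1151--1169.

\bibitem[Pic06]{Pic06} A.~Pichereau, \emph{Poisson (co)homology and isolated singularities}, J. Algebra 299 (2006), 747--777.

\bibitem[Sai71]{Sai71} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem[Sch01]{Sch01} M.~Schulze, \emph{A normal form algorithm for the Brieskorn lattice}, arXiv:math/0108144.

\bibitem[Seb70]{Seb70} M.~Sebastiani, \emph{Preuve d'une conjecture de Brieskorn}, Manuscripta Math. 2 (1970), 301--308.

\bibitem[TZ24]{TZ24} L.~Toussaint and F.~Zeiser, \emph{Formal Poisson (co)homology of the Lefschetz singularity}, arXiv:2403.16300.

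\bibitem[Tre67]{Tre67} F.~Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\bibitem[Vey77]{Vey77} J.~Vey, \emph{Sur le lemme de Morse}, Invent. Math. 40 (1977), 1--9.

\end{thebibliography}

\end{document}
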